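\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{gordon}{Gordon's lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Continuous spectrum over a smooth mixing flow]{A short proof of continuous spectrum for Schr\"odinger operators over a smooth mixing flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fayad and Qu constructed a smooth mixing flow on $\T^3$ whose time one map generates, for every H\"older sampling function, Schr\"odinger operators that almost surely have no eigenvalues. We give a short proof of their theorem. The flow is written down directly on the torus, and mixing is proved by one integration by parts.
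\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an invertible measure preserving map of a probability space $\Omega$, and let $V:\Omega\to\R$ be bounded. Sampling $V$ along the orbit of a point $z$ produces a Schr\"odinger operator on $\ell^2(\Z)$,
\begin{equation}\tag{$*$}
(H_{T,V,z}u)_n=u_{n+1}+u_{n-1}+V(T^nz)\,u_n .
\end{equation}
One expects random behavior of $T$ to create eigenvalues. Fayad and Qu \cite{FQ} showed that mixing is not enough for this, even in the smooth category. Our purpose is to give a simpler proof of their result, which informally reads as follows.

\begin{theorem*}[Fayad--Qu]
Some smooth, volume preserving, mixing system generates operators $(*)$ without eigenvalues, for all H\"older $V$ and almost all $z$.
\end{theorem*}

We begin with some background. The spectrum is almost surely pure point when the values of the potential are independent with a common bounded, compactly supported density \cite{KS,CFKS}. Localization is also known, in suitable ranges of coupling and energy, over hyperbolic toral automorphisms \cite{BS} and over skew-shifts \cite{BGS}. In the opposite direction, Gordon \cite{G} showed that very accurate repetitions in the potential exclude eigenvalues. Boshernitzan and Damanik \cite{BD} derived such repetitions from recurrence properties of $T$, for generic continuous $V$. To reach every H\"older $V$, Fayad and Qu introduced a stronger form of recurrence.

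\begin{defi}
Let $T$ be a homeomorphism of a compact metric space $(\Omega,d)$. A point $z$ is \emph{super-recurrent} if, for some $\gamma>1$, the inequality $d(T^kz,z)\le\exp(-k^\gamma)$ holds for infinitely many positive integers $k$.
\end{defi}

Write $\mu$ for the Haar probability measure and $d$ for the flat distance on $\T^3=\R^3/\Z^3$. The precise statement is Theorem 1 of \cite{FQ}.

\begin{theo}\label{main}
There are $(\alpha,\alpha')\in\R^2$ and a positive function $\phi\in C^\infty(\T^3)$ such that the flow $T^t$ of the vector field $\phi\cdot(\alpha,\alpha',1)$ and its time one map $T$ have the following properties.
\begin{enumerate}
\item[(i)] The measure $\mu_\phi=\phi^{-1}\mu$ is the only invariant probability measure of the flow, and the flow is mixing for $\mu_\phi$.
\item[(ii)] For $\mu$-a.e.\ $z$, the point $z$ is super-recurrent for $T$.
\item[(iii)] For $\mu$-a.e.\ $z$ and every H\"older $V:\T^3\to\R$, the spectrum of $H_{T,V,z}$ is purely continuous.
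\end{enumerate}
\end{theo}

The mechanism of our example is that of \cite{FQ}. Following Yoccoz \cite{Y} and Fayad \cite{F1}, the good rational approximations of $\alpha$ and $\alpha'$ alternate, so that at every large time one of two coordinate directions is sheared along the flow. Following Fayad \cite{F2}, the $n$th term of the time change vanishes on a set of measure about $1/n$. Points of that set return very close to themselves, and almost every point lies in infinitely many of these sets.

The proof in \cite{FQ} works with a special flow over a translation of $\T^2$. It builds the ceiling function from truncated Fourier series, and controls their Birkhoff sums with continued fractions. It then relies on \cite{F1} both for a uniform stretch criterion for mixing and for the passage back to $\T^3$. Two changes remove all of these steps.

First, we stay on $\T^3$ and in continuous time. Each term of $1/\phi$ is a function of one angle, which rotates at constant speed under the linear flow. Its integrals along orbits are therefore integrals of a periodic function of one variable. The one-line bound \eqref{basic} controls them, and no truncation is needed. The angles are also exactly pairwise independent, which makes the Borel--Cantelli step immediate.

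Second, we prove mixing by testing against coboundaries and integrating by parts in the sheared direction. Mixing by shearing goes back to Kochergin \cite{K} and Marcus \cite{M}. The integration by parts is borrowed from the work of Forni and Ulcigrai \cite{FU} on horocycle flows, and from its commutator form due to Tiedra de Aldecoa \cite{T}. Our version, Proposition \ref{mix}, lets the direction vary with time and needs only an approximate inverse of the shear. It requires no partitions and no distortion estimates.

Apart from textbook facts, the only result we use without proof is Gordon's lemma.

\section{Super-recurrence and absence of eigenvalues}

We quote Gordon's result \cite{G} for the discrete line, in the form stated in \cite[Section 1]{BD}; see also \cite{CFKS}.

\begin{gordon}
Let $v:\Z\to\R$ be bounded. Suppose that, along some sequence of integers $k\to\infty$ and for both choices of sign,
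\[
A^{k}\max_{1\le l\le k}|v(l)-v(l\pm k)|\longrightarrow0\qquad\text{for every }A>0 .
\]
Then the Schr\"odinger operator on $\ell^2(\Z)$ with potential $v$ has no eigenvalues.
\end{gordon}

The following consequence, and its proof, are as in \cite{FQ}.

\begin{prop}\label{spec}
If $z$ is super-recurrent for a $C^1$ diffeomorphism $T$ of $\T^3$ and $V$ is H\"older, then $H_{T,V,z}$ has no eigenvalues.
\end{prop}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant for both $T$ and $T^{-1}$, and let $\beta>0$ be a H\"older exponent of $V$. If $d(T^kz,z)\le\exp(-k^\gamma)$, then
\[
|V(T^{m+k}z)-V(T^mz)|\le C\big(L^k\exp(-k^\gamma)\big)^\beta\qquad\text{for }|m|\le k .
\]
Since $\gamma>1$, the right side decays faster than any exponential in $k$. Take $m=l$ and $m=l-k$, and apply Gordon's lemma.
\end{proof}

Thus (ii) implies (iii), and it remains to find a flow satisfying (i) and (ii).

\section{A mixing flow with super-recurrent orbits}

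We fix the frequency vector, prove one criterion for mixing and one for super-recurrence, and then exhibit a time change that meets both. Below, $\|x\|$ is the distance from $x$ to the nearest integer, and $C$ denotes constants independent of $n$, $t$ and $z$.

\subsection{Time changes of a linear flow}\label{prelim}

Let $\omega\in\R^3$ have rationally independent coordinates, and let
\begin{equation}\label{tau}
\tau\in C^\infty(\T^3),\qquad \tfrac12\le\tau\le\tfrac32,\qquad \int\tau\,d\mu=1 .
\end{equation}
Put $\phi=1/\tau$ and $X=\phi\,\omega$. The flow of $X$ is
\begin{equation}\label{flow}
T^tz=z+s\omega,\quad\text{where $s=s(t,z)$ solves}\quad\int_0^s\tau(z+u\omega)\,du=t .
\end{equation}
The function $s$ is smooth, and $2t/3\le s\le2t$ for $t\ge0$. By Weyl's equidistribution theorem, the average of $\tau(z+u\omega)$ over $u\in[0,s]$ tends to $1$ uniformly in $z$. Hence
\begin{equation}\label{weyl}
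s(t,z)/t\longrightarrow1\quad\text{uniformly in $z$ as }t\to\infty .
\end{equation}

Since $\tau X=\omega$ is divergence free, the flow preserves $\mu_\phi=\tau\mu$. Moreover, \emph{every continuous $F$ with $\int F\,d\mu_\phi=0$ is a uniform limit of functions $Xf$ with $f$ smooth.} Indeed, $\tau F$ is a uniform limit of trigonometric polynomials $P$ without constant term. Each such $P$ equals $\omega\cdot\nabla f$ for a trigonometric polynomial $f$, and then $Xf=P/\tau$. Any invariant probability measure integrates $Xf$ to zero, so it must be $\mu_\phi$.

\subsection{Choice of the frequency vector}\label{freq}

Define
\[
q_1=2,\qquad q_{n+1}=2^{q_n^3},\qquad a_n=q_{n+1}^{-1/4}.
\]
Then $q_n$ divides $q_{n+1}$, $a_1=1/4$ and $a_{n+1}\le a_n/2$. Also
\begin{equation}\label{growth}
\sum_n a_nq_n^r<\infty\qquad\text{for every }r .
\end{equation}
We take
\[
\alpha=\sum_{n\text{ odd}}\frac1{q_n},\qquad\alpha'=\sum_{n\text{ even}}\frac1{q_n},\qquad\omega=(\alpha,\alpha',1).
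\]
The coordinates of $\omega$ are rationally independent. To see this, suppose that $b\alpha+b'\alpha'\in\Z$ with $b,b'\in\Z$. Multiplying by $q_n$ with $n$ even and dropping the integer terms leaves an integer of the form $(b+o(1))\,q_n/q_{n+1}$. It must vanish for large $n$, so $b=0$. Odd $n$ give $b'=0$.

By divisibility,
\begin{equation}\label{close}
d(q_n\omega,0)\le q_n\sum_{j>n}\frac1{q_j}\le\frac{2q_n}{q_{n+1}} .
\end{equation}
Let $i(n)=1$ for odd $n$ and $i(n)=2$ for even $n$. Let $p_n/q_n$ be the partial sum of the series for $\omega_{i(n)}$ that ends with $1/q_n$, so that $p_n$ is an integer in $[1,q_n]$. Define the angles
\[
\theta_n:\T^3\to\T,\qquad\theta_n(z)=q_nz_{i(n)}-p_nz_3 .
\]
With $\delta_n=q_n\omega_{i(n)}-p_n=q_n(1/q_{n+2}+1/q_{n+4}+\cdots)$, we have
\begin{equation}\label{delta}
\theta_n(z+u\omega)=\theta_n(z)+u\delta_n,\qquad\frac{q_n}{q_{n+2}}\le\delta_n\le\frac{2q_n}{q_{n+2}} .
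\end{equation}
For $m\ne n$, the linear forms defining $\theta_m$ and $\theta_n$ are not proportional: either $i(m)\ne i(n)$ or $p_m/q_m\ne p_n/q_n$. So $(\theta_m,\theta_n):\T^3\to\T^2$ is a surjective homomorphism, and it sends Haar measure to Haar measure. In other words, \emph{the angles $\theta_n$ are uniformly distributed and pairwise independent under $\mu$.}

From now on $\omega$ is this vector, $\tau$ satisfies \eqref{tau}, and $T^t$ is given by \eqref{flow}.

\subsection{Criterion for mixing}

For a time $t$ and a coordinate derivative $\partial$, define the \emph{shear}
\[
\sigma(z)=\int_0^{s(t,z)}(\partial\tau)(z+u\omega)\,du .
\]

\begin{prop}\label{mix}
Suppose that for each large $t$ one can choose $\partial$ and a function $w\in C^1(\T^3)$ in such a way that
\[
\|w\|_{C^1}\to0\quad\text{and}\quad\|1-w\sigma\|_{L^1(\mu)}\to0\qquad\text{as }t\to\infty .
\]
Then the flow is mixing for $\mu_\phi$.
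\end{prop}

\begin{proof}
Differentiating the equation for $s$ in \eqref{flow} gives $\partial s=-\sigma\cdot\phi\circ T^t$. Hence, for smooth $f$,
\[
\partial(f\circ T^t)=(\partial f)\circ T^t-\sigma\cdot(Xf)\circ T^t .
\]
Let $g$ be smooth. Multiply this identity by $wg$ and integrate by parts to obtain
\begin{align*}
\int(Xf)\circ T^t\cdot g\,d\mu={}&\int(Xf)\circ T^t\cdot g\,(1-w\sigma)\,d\mu\\
&+\int(\partial f)\circ T^t\cdot wg\,d\mu+\int f\circ T^t\cdot\partial(wg)\,d\mu .
\end{align*}
All three terms on the right tend to $0$ by hypothesis. Replacing $g$ by $g\tau$, we get $\int(Xf)\circ T^t\cdot g\,d\mu_\phi\to0$. By Section \ref{prelim}, the functions $Xf$ are dense among the functions of mean zero in $L^2(\mu_\phi)$. Smooth functions $g$ are dense in $L^2(\mu_\phi)$, so mixing follows.
\end{proof}

\subsection{Criterion for super-recurrence}

Let
\[
\mathcal C_n=\{z\in\T^3:\|\theta_n(z)\|\le1/n\}.
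\]

\begin{prop}\label{rec}
Suppose that for all large $n$ and all $z\in\mathcal C_n$,
\begin{equation}\label{return}
\Big|\int_0^k\tau(z+u\omega)\,du-k\Big|\le3k\,a_{n+1},\qquad\text{where }k=q_{n+1}.
\end{equation}
Then $\mu$-a.e.\ point is super-recurrent for $T=T^1$, with $\gamma=2$.
\end{prop}

\begin{proof}
Let $n$ be large and $z\in\mathcal C_n$. Since $\tau\ge1/2$, \eqref{flow} and \eqref{return} give $|s(k,z)-k|\le6ka_{n+1}$. By \eqref{close}, $d(k\omega,0)\le2ka_{n+1}$. As $|\omega|\le2$ and $a_{n+1}=2^{-k^3/4}$,
\begin{equation}\label{dist}
d(T^kz,z)\le2|s(k,z)-k|+d(k\omega,0)\le14k\,a_{n+1}\le\exp(-k^2).
\end{equation}

The sets $\mathcal C_n$, $n\ge2$, are pairwise independent and have measure $2/n$. The function $N_m=\sum_{n=2}^m\mathbf 1_{\mathcal C_n}$ therefore has mean $E_m\to\infty$ and variance at most $E_m$. Chebyshev's inequality gives $\mu(N_m\le E_m/2)\le4/E_m\to0$. Since $N_m$ is nondecreasing in $m$, almost every point lies in infinitely many $\mathcal C_n$.
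\end{proof}

\subsection{Choice of the time change}

We use functions $h_n\in C^\infty(\T)$ with three properties:
\begin{enumerate}
\item $h_n$ has mean zero, and $h_n(x)=0$ whenever $\|x\|\le2/n$;
\item $|h_n|\le1$, $|h_n'|\le1$, and $\|h_n\|_{C^r}\le C_rn^r$ for every $r$;
\item $\int_\T(h_n')^2\to1$ as $n\to\infty$.
\end{enumerate}
A smoothed triangle wave with a flat piece will do. Take the odd $1$-periodic function equal to $\max\{0,\min\{x-\frac3n,\frac12-x\}\}$ on $[0,\frac12]$. It is $1$-Lipschitz and piecewise linear with at most four corners. It vanishes for $\|x\|\le3/n$ and has slope $\pm1$ elsewhere. Let $h_n$ be its convolution with $n\rho(nx)$, where $\rho$ is a fixed smooth even probability density supported in $[-1,1]$. Then (1) and (2) hold, and (3) holds because $h_n'=\pm1$ outside a set of measure $O(1/n)$.

The time change is
\begin{equation}\label{def}
\tau=1+\sum_{n\ge1}a_n\,h_n\circ\theta_n .
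\end{equation}
The $n$th term has $C^r$ norm $O_r(a_nn^rq_n^r)$ and $n\le q_n$, so $\tau$ is smooth by \eqref{growth}. The other conditions in \eqref{tau} hold because each $h_n\circ\theta_n$ has mean zero and $\sum a_n\le1/2$.

By Section \ref{prelim} and Propositions \ref{spec}--\ref{rec}, the next statement completes the proof of Theorem \ref{main}.

\begin{theo}
The function \eqref{def} satisfies the hypotheses of Propositions \ref{mix} and \ref{rec}.
\end{theo}

\begin{proof}
If $h:\T\to[-1,1]$ is continuous with mean zero and $\delta>0$, then discarding whole periods gives
\begin{equation}\label{basic}
\Big|\int_0^sh(x+u\delta)\,du\Big|=\frac1\delta\Big|\int_x^{x+s\delta}h\Big|\le\frac{\|s\delta\|}{\delta}.
\end{equation}
This applies to both $h_j$ and $h_j'$.

\medskip
\noindent\emph{Mixing.} Given a large $t$, let $n$ be the index with $a_n^{-2}\le t<a_{n+1}^{-2}$, and choose
\[
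\partial=\frac{\partial}{\partial z_{i(n)}},\qquad\lambda=t\,a_nq_n,\qquad w=\frac{h_n'\circ\theta_n}{\lambda}.
\]
Then $\lambda\ge q_n/a_n$, so (2) gives $\|w\|_{C^1}\le Cn^2q_n/\lambda\le Cn^2a_n\to0$.

Only the angles $\theta_j$ with $j\equiv n\pmod 2$ depend on $z_{i(n)}$. Thus, with $s=s(t,z)\le2t$,
\[
\sigma(z)=\sum_{j\equiv n\ (\mathrm{mod}\ 2)}a_jq_jJ_j,\qquad J_j=\int_0^sh_j'(\theta_j(z)+u\delta_j)\,du .
\]
We split the sum into three parts. All estimates are uniform in $z$ as $t\to\infty$.
\begin{itemize}
\item For $j\le n-2$, \eqref{basic} and \eqref{delta} give $q_j|J_j|\le q_j/\delta_j\le q_{j+2}\le q_n$. These terms contribute at most $q_n\le a_n\lambda=o(\lambda)$.
\item For $j\ge n+2$ we have $|J_j|\le2t$ and $1\le a_nq_j$. These terms contribute at most $2ta_n\sum_{j>n}a_jq_j^2$, which is $o(\lambda)$ by \eqref{growth}.
\item For $j=n$, the angle moves by $s\delta_n\le4tq_n/q_{n+2}\le4q_na_{n+1}^2$. By (2), the integrand varies by at most $Cn^2q_na_{n+1}^2=o(1)$. With \eqref{weyl}, this yields $J_n=t\big(h_n'(\theta_n(z))+o(1)\big)$.
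\end{itemize}
Therefore $\sigma=\lambda\big(h_n'\circ\theta_n+o(1)\big)$ and $w\sigma=(h_n'\circ\theta_n)^2+o(1)$. Since $\theta_n$ is uniformly distributed, (2) and (3) give
\[
\|1-w\sigma\|_{L^1(\mu)}\le1-\int_\T(h_n')^2+o(1)\longrightarrow0 .
\]

\medskip
\noindent\emph{Super-recurrence.} Let $n$ be large, $k=q_{n+1}$ and $z\in\mathcal C_n$. Then
\[
\int_0^k\tau(z+u\omega)\,du-k=\sum_{j\ge1}a_jI_j,\qquad I_j=\int_0^kh_j(\theta_j(z)+u\delta_j)\,du .
\]
Again there are three cases.
\begin{itemize}
\item For $j<n$, \eqref{close} gives $\|k\delta_j\|=\|q_jk\omega_{i(j)}\|\le2kq_j/q_{n+2}$. By \eqref{basic} and \eqref{delta}, $|I_j|\le2kq_{j+2}/q_{n+2}\le2k^2/q_{n+2}$.
\item For $j>n$ we have $|I_j|\le k$.
\item For $j=n$, the angle moves by $k\delta_n\le2k^2/q_{n+2}\le1/n$. It thus stays within $2/n$ of $0$, and $I_n=0$ by (1).
\end{itemize}
Since $\sum_ja_j\le1/2$ and $\sum_{j>n}a_j\le2a_{n+1}$, we conclude that
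\[
\sum_ja_j|I_j|\le\frac{k^2}{q_{n+2}}+2ka_{n+1}\le3ka_{n+1}.
\]
This is \eqref{return}.
\end{proof}

\begin{rem}
The proof works for any sequence of powers of $2$ with $q_1=2$ and $q_{n+1}\ge2^{q_n^3}$. The bound $14ka_{n+1}$ in \eqref{dist} can be made as small as we like by choosing $q_{n+2}$ after $k=q_{n+1}$. Hence, given any sequence $\varepsilon_k>0$, the mixing flow can be chosen so that almost every $z$ satisfies $d(T^kz,z)\le\varepsilon_k$ for infinitely many $k$.
\end{rem}

\end{document}
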